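# Non-parametric cure rate estimation under arbitrarily short follow-up using prognostic markers

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a study ends before all susceptible subjects can have failed, the censored survival times do not identify the cure rate, and extreme value corrections are in general consistent only if the follow-up grows. We show that a prognostic marker removes this obstacle at a fixed, arbitrarily short follow-up, without a model for the tail. Our estimator continues each censored record with that of another subject seen in the same marker state, and averages over all orderings of the sample. It has no tuning parameter, and it is the Kaplan–Meier estimator when the marker is elapsed time. We determine the identified set of the cure rate and prove consistency whenever this set is a point. The estimator attains the minimax rate for every tail envelope satisfying a doubling condition. It converges weakly on the whole half-line under a first moment condition that extends the classical one. Identification always holds for monitored Markov chains and one-dimensional diffusions. If the marker states are well covered and the susceptible tail is $O(t^{-1/\gamma})$, the optimal rate is $n^{-1/2}$ for $\gamma<1$ and $n^{-1/(1+\gamma)}$ for $\gamma>1$. For a monotone marker, two measurements per subject give the first rate, and the second up to a logarithm.

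**Key Words:** Cure rate; insufficient follow-up; Kaplan–Meier estimator; marker process; minimax rate; U-statistic.

## 1 Introduction

The cure rate is the proportion of subjects to whom the event of interest never happens. Maller and Zhou (1992) showed that the plateau of the Kaplan–Meier estimator (KME) is consistent for it exactly when follow-up is sufficient. This means that the end point $\tau_c$ of the censoring distribution is at least the end point $\tau_0$ of the susceptible survival times. Studies of slowly progressing diseases often fail this requirement.

Escobar-Bach and Van Keilegom (2019) proposed to correct the plateau by extrapolating a heavy tail. Their approach has been extended to the Gumbel domain (Escobar-Bach et al., 2022), to covariates (Escobar-Bach and Van Keilegom, 2023) and to joint estimation of the tail (Beirlant et al., 2025). At a fixed $\tau_c<\tau_0$, no such correction can be consistent over a domain of attraction. Indeed, a Pareto tail of any admissible mass can be placed beyond $\tau_c$ without changing the law of the data. Valid inference on the true cure rate from a short study therefore needs either a rigid model for the survival curve or additional information.

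Many studies do record more, such as a disease stage, a tumour burden or a credit rating. Suppose that this marker, rather than the time since entry, determines the prognosis. A subject censored in state $x$ can then be replaced by another subject who was seen in state $x$, and repeated replacement assembles complete lifetimes from short records. We show that the resulting theory is governed by one random variable, the number $M$ of records that must be read to assemble one lifetime. The sample size takes over the role of the follow-up time. We obtain:

* a necessary and sufficient condition for identification, and an estimator that is consistent whenever it holds (Theorem 3.1);
* a finite sample risk bound, with a matching minimax lower bound (Theorem 3.2);
* weak convergence on $[0,\infty]$, confidence intervals and efficiency (Theorem 3.3);
* the optimal rate in terms of the tail index of the survival time, with no smoothness assumption (Theorems 4.1 and 4.2).

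Markov models of recovery go back to Fix and Neyman (1951), and our assumption is a time-homogeneous form of the consistency condition of Jewell and Nielsen (1993). The closest work on cure rates is Escobar-Bach, Popier and Sahin (2026), who plug estimated transition probabilities into a homogeneous Markov chain with covariates; see also Maystre and Russo (2022). Tran, Bibaut and Kallus (2024) infer long-term effects from short Markovian experiments. They use discounting and assume convergence rates for nuisance functions, whereas a cure rate is undiscounted. Joining pieces of trajectories appears in Fonteneau et al. (2010), and Rao–Blackwellizing over rearranged paths in Grünewälder and Obermayer (2011). Averaging a stopping event over permutations is due to Frees (1986), who proved strong consistency for ruin probabilities. Our main new tool is a variance inequality for such averages (Lemma 5.2), in which the histories that never stop cost nothing.

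These results use more data than the extreme value corrections do. They rest on an assumption about the marker which, like independent censoring, must be justified by subject knowledge. The paper is theoretical and contains no numerical study.

Section 2 introduces the model and the estimator, and Section 3 gives the general theory. Section 4 treats two classes of markers. The proofs are in Section 5.

## 2 The estimation method

Let $T\in(0,\infty]$ be the survival time, and let $C\in(0,\infty)$ be the censoring time, with distribution $F_c$. Put $Y=\min(T,C)$ and $\delta=1\{T\le C\}$. Write $F(t)=P(T\le t)=pF_0(t)$, where $1-p$ is the cure rate and $F_0$ is the distribution for the susceptibles. The value of a sub-distribution function at $\infty$ means its limit, so $F(\infty)=p$. The supremum norm on $[0,\infty]$ is $\|\cdot\|$, and $c$ denotes positive constants that may change from line to line.

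### 2.1 Estimation under sufficient follow-up

Efron (1967) showed that the KME is obtained by letting each censored observation pass its mass in equal parts to the larger observations. Here is an equivalent description. Read the sample in random order. Keep the first observation and, while the one kept is censored, replace it by the next one in the list that exceeds it. Each replacement is uniform among the larger observations. Hence the KME of $F(t)$ is the probability, over orderings, of ending at an uncensored observation not exceeding $t$.

The replacement is valid because two subjects at risk at the same time have the same prognosis. It cannot lead beyond $\tau_c$, because subjects are matched on elapsed time.

### 2.2 Prognostic markers

Let the marker take values in a measurable space $E$. The *record* $Z$ of a subject contains:

* the pair $(Y,\delta)$;
* if $\delta=0$, the marker $X'$ at time $Y$;
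* for each $x\in E$, the first time $H(x)\in[0,Y)$ at which the marker is recorded in state $x$, with $H(x)=\infty$ if there is none.

We take $H$ to be jointly measurable in $(x,Z)$, and put $q(x)=P(H(x)<\infty)$. We observe independent copies $Z_1,\dots,Z_n$ and assume the following.

**(A)** There is a kernel $F(\cdot\mid x)$ of sub-distribution functions on $(0,\infty)$ such that, for all $t$,
$$P(T-Y\le t\mid Z)=F(t\mid X')\quad\text{a.s. on }\{\delta=0\},\tag{2.1}$$
$$P(T-H(x)\le t\mid H(x)<\infty)=F(t\mid x)\quad\text{whenever }q(x)>0.\tag{2.2}$$

Ordinary independent censoring is the case where the marker is elapsed time, so that $X'=Y$ and $H(x)=x$ for $x<Y$. Assumption (A) also holds when $T$ is the lifetime of a right-continuous, time-homogeneous strong Markov marker observed on $[0,Y]$. In that case $C$ may be any stopping time, so censoring can depend on the marker history. Semi-Markov multi-state models are included by taking as marker the state together with the time spent in it. A discrete marker need only be recorded at entry and at censoring; then $H(x)=0$ for the entry state and $H(x)=\infty$ for the others.

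### 2.3 Estimation under insufficient follow-up

Read an infinite sequence $Z_1,Z_2,\dots$ as follows. The first *piece* is the whole of $Z_1$, of length $Y_1$. If the current piece is uncensored, stop. If it is censored in state $x$, read on until the first record $Z_i$ with $H_i(x)<\infty$. Its part after $H_i(x)$, of length $Y_i-H_i(x)$, is the next piece. Skipped records are not used again.

Let $M$ be the index of the record at which the construction stops, with $M=\infty$ if it never does. Let $\zeta\in(0,\infty]$ be the total length of the pieces. Put
$$F^*(t)=P(M<\infty,\ \zeta\le t),\qquad p^*=P(M<\infty).$$
For a permutation $\pi$, let $(M^\pi,\zeta^\pi)$ result from reading $Z_{\pi(1)},\dots,Z_{\pi(n)}$. Our estimators are
$$\widehat F_n(t)=\frac1{n!}\sum_\pi 1\{M^\pi\le n,\ \zeta^\pi\le t\},\qquad \widehat p_n=\widehat F_n(\infty).\tag{2.3}$$
By Section 2.1, $\widehat F_n$ is the KME when the marker is elapsed time. Each ordering needs one pass through the data, and $R$ random orderings approximate (2.3) uniformly with error $O_P(R^{-1/2})$.

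## 3 Large sample properties

Call a value of $p$ *compatible* if it arises from a pair $(Z,T)$ that satisfies (A) and has the given law of $Z$.

**Theorem 3.1.** *Under (A), $F^*(t)\le F(t)\le P(\zeta\le t)$ for all finite $t$, and the set of compatible values of $p$ is exactly*
$$[\,P(M<\infty),\ P(\zeta<\infty)\,].$$
*Moreover, $\|\widehat F_n-F^*\|\to0$ almost surely. In particular, the cure rate is identified if and only if*
$$P(M=\infty,\ \zeta<\infty)=0,\tag{I}$$
*and in that case $F^*=F$, so that $\widehat F_n$ and $\widehat p_n$ are strongly consistent.*

Condition (I) asks that follow-up be sufficient in the marker space rather than in time. We state the next results for $F^*$. They then also cover the classical setting, where $F^*=F$ is obtained by assuming $\tau_0\le\tau_c$.

Let $B:[1,\infty)\to(0,1]$ be non-increasing, with $B(1)=1$ and $B(2m)\ge\beta B(m)$ for some $\beta\in(0,1)$. Let $\mathcal P(B)$ be the class of models satisfying (A), (I) and $P(m\le M<\infty)\le B(m)$ for all integers $m\ge1$. Define
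$$V(m)=\sum_{k=1}^mB(k),\qquad m_n=\min\{m\ge1: m^2\ge nV(m)\}.$$

**Theorem 3.2.** *(a) There is a universal constant $c_0$ such that, for every law of $Z$ and all $1\le m\le n$,*
$$E\|\widehat F_n-F^*\|\le 2P(m<M<\infty)+c_0\sqrt{\frac{E[M;M\le m]}{n}}.$$
*(b) There is $c_\beta>0$, depending only on $\beta$, such that for all $n\ge2$,*
$$c_\beta\frac{m_n}n\le\inf_{\check p}\sup_{\mathcal P(B)}E|\check p-p|\le\sup_{\mathcal P(B)}E\|\widehat F_n-F\|\le(c_0+2)\frac{m_n}n,$$
*where the infimum is over all estimators. The lower bound holds already for finitely valued markers and $C\equiv\tau_c$, for any given $\tau_c>0$.*

The estimator does not depend on $B$, so adaptation to the tail is free. The minimax rate is $n^{-1/2}$ if and only if $\sum_kB(k)<\infty$. For $B(m)=m^{-1/\gamma}$ it is
$$r_n(\gamma)=\begin{cases}n^{-1/2},&\gamma<1,\\ (\log n/n)^{1/2},&\gamma=1,\\ n^{-1/(1+\gamma)},&\gamma>1.\end{cases}$$
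The choice $B\equiv1$ shows that uniform consistency is impossible without some tail condition.

For the limit law, put
$$\psi_{t,m}(z)=\sum_{i=1}^m\big\{P(M\le m,\zeta\le t\mid Z_i=z)-P(M\le m,\zeta\le t)\big\}.$$
Let $r=\lfloor n/2\rfloor$, and let $\widehat p_S$ be the estimator computed from a subsample $S$. Define $\widehat\sigma_n^2$ as the average of $r(\widehat p_S-\widehat p_{S'})^2/2$ over all pairs of disjoint subsamples of size $r$.

**Theorem 3.3.** *Assume that $E[M;M<\infty]<\infty$.*

*(a) For each $t\in[0,\infty]$, $\psi_{t,m}$ has a limit $\psi_t$ in $L^2$. The process $\sqrt n(\widehat F_n-F^*)$ converges weakly in $\ell^\infty[0,\infty]$ to a centred Gaussian process with covariance $E[\psi_s\psi_t]$.*

*(b) $\widehat\sigma_n^2\to\sigma^2=E\psi_\infty^2$ in probability. Hence, under (A) and (I), and if $\sigma>0$,*
$$\sqrt n(\widehat p_n-p)/\widehat\sigma_n\overset d\longrightarrow N(0,1).$$

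*(c) Let $s(Z)$ be bounded and centred. If $p^*$ is differentiable at $\theta=0$ along $dP_\theta=(1+\theta s)dP$, then its derivative is $E[\psi_\infty s]$.*

The proof of Theorem 3.1 shows that (A) does not restrict the law of $Z$. By (c), $\widehat p_n$ is therefore efficient whenever $p^*$ is differentiable along these paths. We do not claim efficiency in smaller models, such as the fully Markov one.

**Remark.** Let the marker be elapsed time, and let $p<1$. The mean number of pieces censored in $dx$ is $\{1-F(x)\}\,dF_c(x)/\{1-F_c(x^-)\}$. Each is followed by a wait of mean $1/P(Y>x)$ and, independently, by an eventual event with probability $\{p^*-F(x)\}/\{1-F(x)\}$. By Fubini's theorem, $E[M;M<\infty]$ lies between $D$ and $D/(1-p)$, where
$$D=\int\frac{dF^*(x)}{1-F_c(x^-)}.$$
Thus Theorem 3.3 extends the whole-line limit theorem for the KME in cure models (Gill, 1983; Maller and Zhou, 1996), and reduces to it under the same condition.

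Theorems 3.2(a) and 3.3(a) use only that $M$ is a stopping time and that $\zeta$ is known at time $M$. They therefore also apply to the permutation estimator of a ruin probability.

## 4 Applications to marker models

We now replace conditions on $M$ by conditions on the survival time, in particular
$$P(t<T<\infty)\le Lt^{-1/\gamma},\qquad t>0.\tag{4.1}$$
This holds for some $L$ if $F_0$ is Pareto with extreme value index $\gamma>0$, or belongs to any domain of attraction with a smaller index.

### 4.1 Monitored Markov markers

Let $(X_s)_{s<T}$ be a right-continuous, time-homogeneous strong Markov process in a separable metric space. It is observed up to time $Y$, and $C$ is independent of it. For $\Delta>0$ and a closed set $\Gamma\subset E$, put
$$q_\Delta(x)=P(H(x)+\Delta\le C),\qquad T_\Gamma=\inf\{s<T:X_s\notin\Gamma\},$$
with $\inf\emptyset=\infty$.

By a *diffusion marker* we mean a regular diffusion started in an open interval and stopped at any end point it reaches. The event occurs at a rate $\lambda(X_s)$, or on reaching a designated end point. The function $\lambda$ is measurable, and locally bounded on the interval together with its accessible end points.

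**Theorem 4.1.** *(a) For every non-explosive continuous-time Markov chain on a countable space, and for every diffusion marker, (I) holds whatever the censoring distribution.*

*(b) If $q_\Delta\ge\eta>0$ on $\Gamma$, then for $m\ge1$ and $t=\eta\Delta m/2$,*
$$P(m+1<M<\infty)\le P(t<T<\infty)+P(T_\Gamma<T\le t)+e^{-\eta m/8}.$$

*(c) Suppose that $q_\Delta\ge\eta>0$ on $E$. Then (I) holds, and Theorem 3.3 applies whenever $F_0$ has a finite mean. Under (4.1), $E\|\widehat F_n-F\|\le c\,r_n(\gamma)$, where $c$ depends only on $(\eta,\Delta,L,\gamma)$. For $\gamma\ne1$ and $\eta\le1/2$, no estimator of $p$ has a faster rate uniformly over these models.*

Part (a) needs no tail condition, and the entry distribution need not cover the marker space. In (c), the length of follow-up affects only the constant.

### 4.2 A monotone marker measured twice

A continuous marker that is measured only occasionally gives no exact matches. They can be replaced by matches in rank.

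Suppose that every subject is followed for a time $\Delta$, which we take as the time unit, so $\delta=1\{T\le1\}$. We record a real marker $X$ at entry, with continuous law $\mu$, and its value $X'$ at time 1 if $\delta=0$. Assume that $F(t\mid x)=P(T\le t\mid X=x)$ has a version that is non-decreasing in $x$, and that for some $K\ge1$,
$$P(T-1\le t\mid X,X',\delta=0)=F(t\mid X'),\tag{4.2}$$
$$P(\delta=0,\,X'\in dy\mid X=x)=\kappa(x,y)\,\mu(dy),\qquad\kappa\le K.\tag{4.3}$$

Let $k=\lceil12\log n\rceil$ and $J=\lfloor n/k\rfloor$. For $1\le j\le J$, let $a_j$ be the order statistic $X_{(jk)}$, and put $a_0=-\infty$, $a_{J+1}=\infty$. Block $j$ consists of the $k-1$ subjects with $a_{j-1}<X_i<a_j$.

Consider the following walk. Start in a uniformly chosen block. At each step, draw an unused subject uniformly from the current block. If that subject is uncensored, stop with an event. Otherwise move to the block $j$ for which $X'\in[a_j,a_{j+1})$. Stop without an event if $j=0$ or if block $j$ is used up. Let $\widetilde p_n$ be the probability, given the data, that the walk ends with an event.

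Write $u_t(x)=F(t\mid x)$, $w_0=1$ and $w_{l+1}(y)=\int w_l(x)\kappa(x,y)\mu(dx)$. For integers $s,t\ge1$, put
$$e_s(Z)=\delta+(1-\delta)u_{s-1}(X')-u_s(X),\qquad \phi_t(Z)=u_t(X)-F(t)+\sum_{l=0}^{t-1}w_l(X)e_{t-l}(Z).$$

**Theorem 4.2.** *In this setting, assume also (4.1).*

*(a) For a constant $c$ depending only on $(K,L,\gamma)$,*
$$E|\widetilde p_n-p|\le c\begin{cases}n^{-1/2},&\gamma<1,\\ n^{-1/2}\log n,&\gamma=1,\\ (\log n/n)^{1/(1+\gamma)},&\gamma>1.\end{cases}$$
*For $K\ge2$, the minimax risk is at least of order $\max(n^{-1/2},n^{-1/(1+\gamma)})$.*

*(b) If $\gamma<1$, then $\phi_t$ has a limit $\phi$ in $L^2$, and $\sqrt n(\widetilde p_n-p)\overset d\to N(0,E\phi^2)$.*

The estimator uses none of $K$, $L$ and $\gamma$. For $\gamma\ge1$ a logarithmic gap remains between the bounds in (a).

## 5 Proofs

**Lemma 5.1.** *Assume (A). Keep the first $k$ pieces, or all of them if there are fewer. If the last one is censored in state $x$, add an independent draw from $F(\cdot\mid x)$ to their total length. The result $T^{(k)}$ has the law of $T$.*

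**Proof.** For $k=1$ this is (2.1). Under (2.1), condition (2.2) is equivalent to
$$F(t\mid x)=E\big[\delta1\{\ell\le t\}+(1-\delta)F(t-\ell\mid X')\,\big|\,H(x)<\infty\big],\qquad\ell=Y-H(x).\tag{5.1}$$
Suppose that the $k$th piece is censored in state $x$. The unread records are independent of those already read. If $q(x)=0$, there is almost surely no further piece. Otherwise the next record used has law $P(\cdot\mid H(x)<\infty)$. By (5.1), $T^{(k+1)}$ and $T^{(k)}$ then have the same conditional law. ∎

For a function $h$ of $Z_1,\dots,Z_n$, let $U_nh$ be its average over all permutations. Call an indicator $h$ *stopped of order $m$* if it vanishes on $\{M>m\}$ and, for every $d$, $h1\{M\le d\}$ is a function of $Z_1,\dots,Z_d$.

**Lemma 5.2.** *If $h$ is stopped of order $m\le n$, then*
$$\operatorname{Var}(U_nh)\le 2E[Mh]/n.\tag{5.2}$$
*If $h_1,\dots,h_N$ are stopped of order $m\le n$ and $E[Mh_i]\le v$ for all $i$, then, with $c$ universal,*
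$$E\max_i|U_nh_i-Eh_i|\le c\log(2N)\big(\sqrt{v/n}+m/n\big).\tag{5.3}$$

**Proof.** Let $h^{(d)}$ and $M^{(d)}$ be computed from $Z_{d+1},\dots,Z_n,Z_1,\dots,Z_d$. For $1\le d<n$,
$$hh^{(d)}\le h1\{M\le d\}\cdot h^{(d)}1\{M^{(d)}\le n-d\}+h1\{M>d\}+h^{(d)}1\{M^{(d)}>n-d\}.$$
The two factors of the first term depend on disjoint sets of records, and each has mean at most $Eh$. Hence
$$\operatorname{Cov}(h,h^{(d)})\le E[h;M>d]+E[h;M>n-d].$$
By cyclic symmetry, the variance of $n^{-1}\sum_{d=0}^{n-1}h^{(d)}$ is at most $n^{-1}\{Eh+2E[(M-1)h]\}$. The permutation average of this mean is $U_nh$, so Jensen's inequality gives (5.2).

Next, $U_nh_i$ is the permutation average of a mean of $\lfloor n/m\rfloor\ge n/(2m)$ independent copies of $U_mh_i$ (Hoeffding, 1963). These copies lie in $[0,1]$ and have variance at most $2v/m$, by (5.2). Jensen's inequality and the maximal form of Bernstein's inequality bound the left side of (5.3) by $\{8v\log(2N)/n\}^{1/2}+2m\log(2N)/n$. ∎

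**Lemma 5.3.** *For $0\le l<m\le n$, let $G=\{l<M\le m\}$, $h_t=1_G1\{\zeta\le t\}$ and $v=E[M;G]$. Then $E\sup_t|U_nh_t-Eh_t|\le c_0\sqrt{v/n}$.*

**Proof.** Assume $v>0$, and let $\nu(\cdot)=E[M;G,\zeta\in\cdot\,]/v$. Attach an independent uniform variable $\omega_i$ to each record, and put
$$W=\nu([0,\zeta))+\omega_1\nu(\{\zeta\}).$$
Then $E[M;G,W\in I]=v|I|$ for intervals $I\subset[0,1]$. Almost surely, $h_t=1_G1\{W\le\nu([0,t])\}$ for all $t$. By taking one-sided limits, it suffices to treat the indicators $1_G1\{W<x\}$ with $0\le x<1$.

We use chaining with truncation, in the manner of Ossiander (1987). Let $x_j=2^{-j}\lfloor2^jx\rfloor$ and $L_j=(nv2^{-j})^{1/2}$. On $G$,
$$1\{W<x\}=1\{W<x,\,M>L_0\}+\sum_{j\ge1}1\{x_{j-1}\le W<x_j,\,M\le L_j\}+\sum_{j\ge0}1\{x_j\le W<x,\,L_{j+1}<M\le L_j\}.$$
The first term contributes at most $2P(G,M>L_0)\le2\sqrt{v/n}$ to the expected supremum.

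As $x$ varies, the $j$th term of the first sum is zero or one of at most $2^j$ stopped indicators. Their order is at most $\min(L_j,m)$, and they satisfy $E[Mh]\le v2^{-j}$. By (5.3), this term contributes at most $c(j+1)2^{-j/2}\sqrt{v/n}$.

The $j$th term $h$ of the second sum satisfies $0\le h\le g$, where
$$g=1_G1\{x_j\le W<x_j+2^{-j},\ L_{j+1}<M\le L_j\}.$$
Thus $|U_nh-Eh|\le|U_ng-Eg|+Eg$. There are $2^j$ possible $g$, and $Eg\le v2^{-j}/L_{j+1}=(2^{1-j}v/n)^{1/2}$. So (5.3) gives a bound of the same form. Summing over $j$ completes the proof. ∎

**Proof of Theorem 3.1.** On $\{M<\infty\}$ we have $T^{(k)}=\zeta$ for large $k$. Lemma 5.1 and Fatou's lemma give $F^*\le F$. Also, $T^{(k)}$ is at least the length of the first $k$ pieces, which increases to $\zeta$. Hence $F(t)\le P(\zeta\le t)$, and $p$ lies in the stated interval.

Conversely, take any law of $Z$ and any $a\in[0,1]$. Let $\Theta$ be an independent variable, equal to 1 with probability $a$ and to $\infty$ otherwise. Put $\widetilde T=\zeta$ if $M<\infty$, and $\widetilde T=\zeta+\Theta$ if $M=\infty$. Let $\widetilde F(\cdot\mid x)$ be the law of $\widetilde T$ when the construction begins by searching for state $x$, with $\zeta=0$ if no piece is found. Conditioning on the first piece shows that $\widetilde F$ satisfies (5.1).

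Now give $Z$ the survival time $Y$ if $\delta=1$, and $Y$ plus a draw from $\widetilde F(\cdot\mid X')$ if $\delta=0$. Then (2.1) holds by construction, and (2.2) holds by (5.1). This survival time has the law of $\widetilde T$. It is therefore finite with probability $p^*+aP(M=\infty,\zeta<\infty)$, which covers the interval as $a$ varies.

For consistency we use reverse martingales, as in Frees (1986). Let $\mathcal S_n$ be the $\sigma$-field of events invariant under permutations of the first $n$ records. For $n\ge m$,
$$P(M\le m,\zeta\le t\mid\mathcal S_n)\le\widehat F_n(t)\le P(M<\infty,\zeta\le t\mid\mathcal S_n).$$
By reverse martingale convergence and the Hewitt–Savage law, both bounds tend almost surely to their means. Letting $m\to\infty$ gives $\widehat F_n(t)\to F^*(t)$ for each $t\in[0,\infty]$. The same holds for left limits, and the Glivenko–Cantelli argument gives uniformity. ∎

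**Proof of Theorem 3.2.** Apply Lemma 5.3 with $l=0$. The omitted parts of $\widehat F_n$ and $F^*$ are bounded by $U_n1\{m<M\le n\}$ and $P(m<M<\infty)$ respectively. This proves (a).

In $\mathcal P(B)$ we have $E[M;M\le m]\le V(m)$. Moreover $m_n\le n$, and both $\sqrt{V(m_n)/n}$ and $B(m_n)\le V(m_n)/m_n$ are at most $m_n/n$. The upper bound in (b) follows.

For the lower bound, choose $J\ge0$ with $2^J<m_n\le2^{J+1}$. Put $V=V(2^J)$, so that $4^J<nV$. Consider a chain on $\{0,\dots,J+1\}$ with period length $C\equiv\tau_c$, recorded at entry and at censoring. State $j\le J$ has entry probability $2^{-j-1}$, and state $J+1$ has the remaining mass. From $j\le J$, the event occurs at the end of the period with probability $d_j$; otherwise the chain moves to $j+1$. State $J+1$ is absorbing and free of risk. Conditions (A) and (I) hold.

Let $b_j=B(2^j)$ for $j\le J$, and let $b_{J+1}=0$. For $\alpha\le1/4$, we compare the models given by
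$$d_j=\alpha(b_j-b_{j+1})\qquad\text{and}\qquad d_j'=d_j\{1+2^j(nV)^{-1/2}\}\le2d_j.$$

We first check that both belong to $\mathcal P(B)$. The construction ends in state $j$ with probability at most $2d_j$. Given this, $M$ is stochastically smaller than a sum of geometric variables with means $2,4,\dots,2^{j+1}$. Choose $\rho\ge1$ with $2^{-\rho}\le\beta/2$. The inequalities of Minkowski and Markov bound the conditional probability of $\{M\ge m\}$ by $c(2^j/m)^\rho$. For $2^{l-1}<m\le2^l$ and $j<l$, we have $d_j\le\alpha\beta^{j-l}B(2^l)$. Therefore
$$P(m\le M<\infty)\le2\sum_{j\ge l}d_j+c\sum_{j<l}d_j2^{(j-l)\rho}\le c\,\alpha B(2^l).$$
This is at most $B(m)$ once $\alpha=\alpha(\beta)$ is small enough.

Summation by parts gives
$$\Sigma:=\sum_{j\le J}2^jd_j=\alpha\Big(b_0+\sum_{j=1}^J2^{j-1}b_j\Big)\in[\alpha V/2,\ \alpha V].$$
The $\chi^2$ divergence between the two laws of $Z$ is
$$\sum_{j:\,d_j>0}2^{-j-1}\frac{(d_j'-d_j)^2}{d_j(1-d_j)}\le\frac{\Sigma}{nV}\le\frac1{4n}.$$
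By Pinsker's inequality, the two sample laws are within $1/2$ in total variation.

Finally, $p$ increases in each $d_j$, and $\sum_jd_j'\le1/2$. Counting only the subjects who enter in state 0,
$$p'-p\ge\frac12\Big\{\prod_j(1-d_j)-\prod_j(1-d_j')\Big\}\ge\frac{\Sigma}{4\sqrt{nV}}\ge\frac\alpha8\sqrt{\frac Vn}\ge\frac{\alpha m_n}{16n}.$$
Le Cam's two-point inequality completes the proof. ∎

**Proof of Theorem 3.3.** (a) Put $\varepsilon_l=E[M;l<M<\infty]$, which tends to 0. For $h_t$ as in Lemma 5.3, the Hájek projection of $U_nh_t-Eh_t$ is $n^{-1}\sum_i(\psi_{t,m}-\psi_{t,l})(Z_i)$. By (5.2), $E(\psi_{t,m}-\psi_{t,l})^2\le2\varepsilon_l$, so $\psi_t$ exists.

Split $\sqrt n(\widehat F_n-F^*)$ according to whether $M\le l$, $l<M\le n$ or $n<M<\infty$.

* The first part is a centred U-statistic of fixed order $l$. At each $t$ it differs from $n^{-1/2}\sum_i\psi_{t,l}(Z_i)$ by $o(1)$ in $L^2$.
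* The second part has variance at most $2\varepsilon_l$ at each $t$, and expected supremum at most $c_0\sqrt{\varepsilon_l}$.
* The third part is deterministic and at most $\varepsilon_n/\sqrt n$ in absolute value.

Letting $n\to\infty$ and then $l\to\infty$ gives
$$\sqrt n\{\widehat F_n(t)-F^*(t)\}-n^{-1/2}\sum_i\psi_t(Z_i)\to0\quad\text{in }L^2.\tag{5.4}$$
This yields the finite-dimensional limits.

A U-process of fixed order, indexed by a bounded measurable VC-subgraph class, converges weakly to a tight Gaussian process (Arcones and Giné, 1993). The symmetrized kernels of the first part are monotone in $t$, so they form such a class. The other two parts are uniformly small for large $l$. Hence the whole process is asymptotically tight.

(b) By (5.4), $\widehat p_S-p^*=r^{-1}\sum_{i\in S}\psi_\infty(Z_i)+R_S$, with $rER_S^2\to0$. Without the remainders, $\widehat\sigma_n^2$ would be exactly the unbiased sample variance $s_n^2$ of the $\psi_\infty(Z_i)$. The triangle inequality gives $E(\widehat\sigma_n-s_n)^2\le2rER_S^2\to0$, and $s_n\to\sigma$.

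(c) Since $M$ is a stopping time,
$$p^*(P_\theta)=E\Big[\prod_{i\le M}\{1+\theta s(Z_i)\};\,M<\infty\Big].$$
Using $y\ge1+\log y$, and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we obtain for small $|\theta|$
$$p^*(P_\theta)\ge p^*+\theta E\Big[\sum_{i\le M}s(Z_i);\,M<\infty\Big]-\theta^2\varepsilon_0\sup s^2.$$
The event $\{M<i\}$ is independent of $Z_i$, so $E[\sum_{i\le M}s(Z_i);M\le m]=E[\psi_{\infty,m}s]$. The coefficient of $\theta$ is therefore $E[\psi_\infty s]$. The inequality holds for both signs of $\theta$, with equality at 0, so this coefficient is the derivative. ∎

**Proof of Theorem 4.1.** Lemma 5.1 holds here for whole paths. Indeed, given $H(x)<\infty$, the path after $H(x)$ is the process started at $x$, by the strong Markov property. Its law does not change if the part after $C$ is replaced by a fresh process started at $X'$. By induction, the first $k$ pieces, followed by a fresh continuation, have the law of $(X_s)$.

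Let $O$ be the event that some piece is censored outside $\Gamma$. Letting $k\to\infty$ gives
$$\begin{gathered}P(M<\infty,\zeta>t)\le P(t<T<\infty),\\ P(M<\infty,\zeta\le t,O)\le P(T_\Gamma<T\le t),\qquad P(\zeta\le t,O)\le P(T_\Gamma\le t).\end{gathered}\tag{5.5}$$
Suppose that $q_\Delta\ge\eta$ on $\Gamma$. While the construction searches for a state in $\Gamma$, each new record has conditional probability at least $\eta$ of giving a piece that is uncensored or has length at least $\Delta$. On $\{M>m+1,\zeta\le t\}$, at most $t/\Delta$ of the records $2,\dots,m+1$ do so. Hence
$$P(M>m+1,\ \zeta\le t,\ O^c)\le P\{\mathrm{Bin}(m,\eta)\le t/\Delta\}.\tag{5.6}$$
Part (b) follows from (5.5), (5.6) and Chernoff's bound. Letting $m\to\infty$ with $t$ fixed also gives
$$P(M=\infty,\zeta\le t)\le P(T_\Gamma\le t).\tag{5.7}$$

For (a), choose $\Delta$ with $P(C>2\Delta)>0$. A chain visits each accessible state before time $\Delta$ with positive probability. So (5.7) applies to every finite set $\Gamma$ of accessible states. By non-explosion, its right side tends to 0 as $\Gamma$ increases.

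A regular diffusion hits any interior point from any other, within any positive time, with positive probability (Bruggeman and Ruf, 2016, Theorem 1). This extends to an accessible end point. Indeed, by the Markov property, for each $\varepsilon>0$ some interior point leads to it within time $\varepsilon$ with positive probability.

Let $[a,b]$ be a compact interval whose end points are interior or accessible, and let $a<y<b$. With positive probability the path reaches $y$ and then $a$ before time $\Delta$, with no event on the way, since $\lambda$ is locally bounded. By continuity it then visits every point between $y$ and $a$. The same holds for $b$. Thus $q_\Delta$ is bounded away from zero on the set $\Gamma$ of states in $[a,b]$. Paths have compact range on $[0,t]$, so the right side of (5.7) tends to 0 as $[a,b]$ increases. This proves (a).

For (c), take $\Gamma=E$. Then (5.7) gives (I). By (b), $E[M;M<\infty]<\infty$ if $F_0$ has a finite mean, and $P(m\le M<\infty)\le cm^{-1/\gamma}$ under (4.1). Theorem 3.2(a) gives the rate.

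For the lower bound, take $C\equiv\Delta$ and two equally likely entry states, so that $q_\Delta=1/2$. State 0 is absorbing and free of risk. State 1 leads to state 0 at rate $\varepsilon$, and to the event at rate $\varepsilon w$. Then
$$p=\frac{w}{2(1+w)},\qquad P(t<T<\infty)\le we^{-\varepsilon t}\le c\,w(\varepsilon t)^{-1/\gamma}.$$
Choose $\varepsilon=n^{-\gamma/(1+\gamma)}$ and $w=\alpha n^{-1/(1+\gamma)}$. For small $\alpha$, (4.1) holds, and the sample law is within $n\varepsilon w\Delta=\alpha\Delta\le1/2$ in total variation of that for $w=0$. Le Cam's inequality gives the lower bound $cn^{-1/(1+\gamma)}$. With $\varepsilon=1$, small positive values of $w$ form a regular parametric family satisfying (4.1), which gives the lower bound $cn^{-1/2}$. ∎

**Proof of Theorem 4.2.** For the lower bound, use the preceding two-state chain. At each measurement, report half the sum of the state and an independent uniform variable on $(0,1)$. All the assumptions hold with $K=2$.

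For the other claims we may assume that $n$ is large and that $\mu$ is uniform on $(0,1)$, with $a_0=0$ and $a_{J+1}=1$. Put $\varepsilon=2k/n$ and $\mathcal A=\sigma(a_1,\dots,a_J)$. Let $\Omega$ be the event that all gaps $a_{j+1}-a_j$ are at most $\varepsilon$. Chernoff's bound gives $P(\Omega^c)\le(J+1)e^{-k/4}\le n^{-2}$.

Given $\mathcal A$, the blocks, listed in random order, are independent i.i.d. samples. Extend each to an infinite i.i.d. list. An *unlimited* walk always takes the first unused record of the relevant list. Let $\theta(s,t)$ be the probability, given $\mathcal A$, that it has an event at a step in $(s,t]$. Let $\widetilde p(s,t)$ be the corresponding probability for the actual walk, given the data. The actual walk is an unlimited walk that may be stopped early, so
$$E[\widetilde p(t,\infty)\mid\mathcal A]\le\theta(t,\infty).\tag{5.8}$$

*Step 1: bias.* By (4.2), $E[e_s(Z)\mid X]=0$. Let $Z^1,Z^2,\dots$ be the records used by the unlimited walk, and let $X^1,X^2,\dots$ be their entry markers. Telescoping over the steps taken gives
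$$1\{\text{event by step }t\}=u_t(X^1)+\sum_{l<t}e_{t-l}(Z^{l+1})-\Lambda_t.\tag{5.9}$$
Here $\Lambda_t$ is a sum of at most $t$ terms $u_s(\xi)-u_s(\xi^-)$, where $\xi$ is an exit marker and $\xi^-$ is the next entry marker. We set $\xi^-=0$ if $\xi<a_1$, and $u_s=0$ on $(-\infty,0]$.

On $\Omega$ we have $\xi-2\varepsilon\le\xi^-\le\xi$. By monotonicity and (4.3), each term is non-negative, and its mean given $\mathcal A$ is at most
$$K\int_0^1\{u_s(x)-u_s(x-2\varepsilon)\}\,dx\le2K\varepsilon.$$
Put $\bar u_t=E[u_t(X^1)\mid\mathcal A]$. On $\Omega$ we obtain
$$\bar u_t-2K\varepsilon t\le\theta(0,t)\le\bar u_t,\qquad\theta(t,\infty)\le\bar u_\infty-\bar u_t+2K\varepsilon t.\tag{5.10}$$

The first subject is uniform among $J(k-1)\ge n/2$ subjects. Its rank is within Kolmogorov distance $c\varepsilon$ of a uniform rank. Since each $u_t$ is monotone, it follows that for $s<t$,
$$E(\bar u_\infty-\bar u_t)\le2\{p-F(t)\},\qquad E|\bar u_t-\bar u_s-F(t)+F(s)|\le\sqrt{\frac{p-F(s)}n}+c\varepsilon.\tag{5.11}$$

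*Step 2: fluctuation.* Let $s<t\le n/(16K)$. Run $m=\lfloor n/(8Kt)\rfloor$ unlimited walks in succession, each for at most $t$ steps, never reusing a record. Given $\mathcal A$, their indicators $h_1,\dots,h_m$ of an event in $(s,t]$ are i.i.d. with mean $\theta(s,t)$.

On $\Omega$, each of the at most $mt$ draws goes to a given block with conditional probability at most $K\varepsilon$, and $mtK\varepsilon\le k/4$. Let $D$ be the event that only real records are used. A binomial tail bound gives $P(D^c\mid\mathcal A)\le J(e/4)^k\le n^{-2}$.

Given the data, the probability of an admissible $m$-tuple of disjoint walks depends only on the numbers drawn from each block. It is therefore symmetric in the walks, and $E[h_i1_D\mid\text{data}]$ does not depend on $i$. Both $\widetilde p(s,t)$ and $E[m^{-1}\sum_ih_i\mid\text{data}]$ exceed this common value by an amount between 0 and $P(D^c\mid\text{data})$. Hence, on $\Omega$,
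$$E\big[|\widetilde p(s,t)-\theta(s,t)|\,\big|\,\mathcal A\big]\le\sqrt{16Kt\,\theta(s,t)/n}+n^{-2}.\tag{5.12}$$

*Step 3: rates.* Take $t=\lfloor\varepsilon^{-\gamma/(1+\gamma)}\rfloor$, and cut $(s,t]$ at the points $2^i(s+1)-1$. Apply (5.12) to each part, and apply (5.8) beyond $t$. By (5.10), (5.11) and (4.1),
$$E|\widetilde p(s,\infty)-p+F(s)|\le\frac c{\sqrt n}\sum_{i\ge0:\,2^i(s+1)\le t}\{2^i(s+1)\}^{(1-1/\gamma)/2}+c\,\varepsilon t+c\,t^{-1/\gamma}.$$
The last two terms are $O(\varepsilon^{1/(1+\gamma)})$. Taking $s=0$ proves (a). For $\gamma<1$ we also get
$$\lim_{s\to\infty}\limsup_{n\to\infty}\sqrt n\,E|\widetilde p(s,\infty)-p+F(s)|=0.\tag{5.13}$$

*Step 4: linearization at a fixed $t$.* For large $n$, no block can be used up in $t$ steps. Let $\nu_l(i)$ be the probability, given the data, that subject $i$ is used at step $l+1$. Averaging (5.9) over walks gives
$$\widetilde p(0,t)=\frac1n\sum_iu_t(X_i)+\sum_{l<t}\sum_i\nu_l(i)e_{t-l}(Z_i)+O_P(\varepsilon).\tag{5.14}$$

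Given $X_1,\dots,X_n$, the outcomes $O_i=(\delta_i,X_i')$ are independent. The weight $\nu_l(i)$ is a sum of terms that each depend on at most $l$ outcomes, none of them $O_i$. Let $g_i$ be any variables of this form. Let $f_i(O_i)$ be centred vectors with $E|f_i|^2\le1$. Then, conditionally on the $X_i$,
$$E\Big|\sum_ig_if_i\Big|^2\le(l+1)\sum_iEg_i^2.\tag{5.15}$$
To see this, take the Hoeffding decomposition $g_i=\sum_Sg_{i,S}$. The products $g_{i,S}f_i$ are orthogonal for different sets $S\cup\{i\}$. At most $l+1$ of them share a set, so the Cauchy–Schwarz inequality gives (5.15).

We show by induction on $l<t$ that
$$E\Big[\frac1n\sum_i\{n\nu_l(i)-w_l(X_i)\}^2;\,\Omega\Big]\to0.\tag{5.16}$$
Subjects outside the blocks form a vanishing fraction and $w_l\le K$, so they can be ignored. The case $l=0$ is then clear.

Assume (5.16) for $l$. Let $I_j=[a_j,a_{j+1})$, and put
$$b_j=\sum_i\nu_l(i)1\{\delta_i=0,X_i'\in I_j\},\qquad\widehat w(y)=\sum_i\nu_l(i)\kappa(X_i,y)\le K.$$
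All expectations in the rest of the induction are restricted to $\Omega$. Applying (5.15) to the centred vectors of indicators gives
$$E\sum_j\Big(b_j-\int_{I_j}\widehat w\Big)^2\le(l+1)\sum_iE\nu_l(i)^2=O(1/n).$$
In particular, $E\sum_jb_j^2=O(k/n)$.

In block $j$, the weights $\nu_{l+1}(i)$ sum to $b_j$ and are at most $b_j/(k-1-t)$. Their squared deviations from $b_j/(k-1)$ therefore sum to $O(b_j^2/k^2)$. Consequently, in (5.16) for $l+1$, we may replace $n\nu_{l+1}(i)$ by $n(k-1)^{-1}\int_{I_j}\widehat w$, with mean square error $O(1/k)$.

These replacements are bounded on $\Omega$, so it suffices to prove convergence in mean absolute error. For $f$ continuous on $[0,1]$, this error is at most
$$\int|\widehat w-f|+\sum_j\Big|\int_{I_j}f-\frac{k-1}nf(a_j)\Big|+\sup_{|x-y|\le\varepsilon}|f(x)-f(y)|+\frac1n\sum_i|f-w_{l+1}|(X_i).$$
The induction hypothesis and the law of large numbers give $E\int|\widehat w-w_{l+1}|\to0$. For $j<J$, the length $|I_j|$ has mean $k/(n+1)$ and variance at most $k/n^2$. Hence $E\sum_j\big||I_j|-(k-1)/n\big|\to0$, and the two middle terms vanish in mean. The upper limit of the expected error is thus at most $2\int|f-w_{l+1}|$, which can be made arbitrarily small. This proves (5.16).

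Now apply (5.15) with $g_i=\nu_l(i)-w_l(X_i)/n$ and $f_i=e_{t-l}(Z_i)$. With (5.14) and (5.16), this gives
$$\sqrt n\{\widetilde p(0,t)-F(t)\}=n^{-1/2}\sum_i\phi_t(Z_i)+o_P(1).$$
The difference of the left sides at $t$ and $t'$ tends in law to $N(0,E(\phi_t-\phi_{t'})^2)$. By (5.13) and Fatou's lemma, $(\phi_t)$ is therefore Cauchy in $L^2$. Letting $t\to\infty$ and using (5.13) again proves (b). ∎
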